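\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\reg}{\mathrm{reg}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Endoscopic lifting via descent]{Endoscopic lifting of simple supercuspidal representations of $\SO_{2n+1}$ via descent to a ramified $\SO_{2n}$}
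\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd.
We give a short proof of Oi's theorem, which determines the $L$-packet of a simple supercuspidal representation of $\SO_{2n+1}(F)$ and its lifting to $\GL_{2n}(F)$.
The proof consists of integrating the endoscopic character relation over one compact subgroup of a ramified $\SO_{2n}$.
No value of a Harish-Chandra character is computed.
\end{abstract}

\subjclass[2020]{Primary: 22E50; Secondary: 11F70}

\maketitle

\section{Introduction}
Let $F$ be a $p$-adic field and $W_F$ its Weil group.
The local Langlands correspondence for the split group $\SO_{2n+1}$, due to Arthur \cite{Art}, divides the irreducible tempered representations of $\SO_{2n+1}(F)$ into finite sets, called $L$-packets.
These are indexed by the tempered $L$-parameters
\[
W_F\times\SL_2(\C)\to\Sp_{2n}(\C).
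\]
Since $\Sp_{2n}(\C)\subseteq\GL_{2n}(\C)$, such a parameter also gives a representation of $\GL_{2n}(F)$, by the work of Harris--Taylor \cite{HT} and Henniart \cite{Hen}.
This representation is the \emph{lifting} of the packet.
The two are tied together by the \emph{endoscopic character relation}, which expresses the twisted character of the lifting through the characters of the members of the packet.

This paper is concerned with the \emph{simple supercuspidal} representations of Gross--Reeder \cite{GR} and Reeder--Yu \cite{RY}.
Suppose that $p$ is odd, and let $k$ be the residue field of $F$.
Each pair $(b,\xi)\in k^\times\times\{\pm1\}$ defines a simple supercuspidal representation $\pi'_{b,\xi}$ of $\SO_{2n+1}(F)$, and each pair $(a,\zeta)\in k^\times\times\{\pm1\}$ defines a self-dual one $\pi_{a,\zeta}$ of $\GL_{2n}(F)$ (see Section \ref{sec:ssc}).
Our aim is a simpler proof of the following theorem of Oi.

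\begin{thm}[{\cite[Theorem 1.1]{Oi}}; Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $p\neq2$, and let $n\geq1$ and $(b,\xi)\in k^\times\times\{\pm1\}$.
\begin{enumerate}
\item The set $\{\pi'_{b,\xi}\}$ is an $L$-packet of $\SO_{2n+1}(F)$. Consequently $\pi'_{b,\xi}$ has a stable character.
\item This $L$-packet lifts to the representation $\pi_{2b,\xi}$ of $\GL_{2n}(F)$.
\end{enumerate}
\end{thm}

The idea of the proof is as follows.
As in \cite{Oi}, we start from $\pi_{2b,\xi}$, show that it is the lifting of a single representation $\pi_H$, and then identify $\pi_H$.
The representation $\pi'_{b,\xi}$ is induced from a group $I_H^+\langle\varphi'\rangle$, where $I_H^+$ is a pro-$p$ group and $\varphi'$ has order two.
The inducing character restricts to a character $\psi'_b$ of $I_H^+$ and sends $\varphi'$ to $\xi$.
By Frobenius reciprocity, it is therefore enough to compute one number: the trace of $\varphi'$ on the $\psi'_b$-eigenspace of $\pi_H$.

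This trace is an integral of the character of $\pi_H$ over $I_H^+\varphi'$.
Because $p$ is odd, Sylow's theorem allows us to replace $I_H^+$ by the centralizer of $\varphi'$ in it.
The same reduction applies to a twisted trace of $\pi_{2b,\xi}$ which visibly equals $\xi$.
The point is that \emph{the two centralizers are the same pro-$p$ subgroup of a ramified $\SO_{2n}$, and on this subgroup the norm correspondence is $x\mapsto x^2$}.
Squaring preserves the Haar measure and turns $b$ into $2b$.
So the two integrals are equal, and the theorem follows.

Let us compare this with the earlier proofs.
Adrian \cite{Adr} obtained the lifting for large $p$ by computing twisted $\gamma$-factors.
Oi \cite{Oi} evaluates the characters at affine generic elements as Kloosterman sums.
He then has to exclude the possibility that $\pi_H$ has depth zero, which requires the supercuspidality and the genericity of $\pi_H$ and the structure of generic depth-zero supercuspidal representations.
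Adrian--Henniart--Kaplan--Oi \cite{AHKO} combine Rankin--Selberg $\gamma$-factors, their compatibility with Arthur's lifting, results of M{\oe}glin and Xu, and the Hiraga--Ichino--Ikeda formula for the formal degree.
Tam \cite{Tam} computes in the Hecke algebras of covering types and applies M{\oe}glin's reducibility criterion.
The last two works go beyond Theorem \ref{thm:intro}, for instance to $p=2$ and to epipelagic representations respectively, and we do not treat those cases.

None of these tools is needed here.
Besides the local Langlands correspondence (including Arthur's character relations and Waldspurger's formula for their transfer factors) and the basic properties of simple supercuspidal representations, we use only the local integrability of characters.
The fact that the $L$-parameter of $\pi_{2b,\xi}$ is symplectic, which \cite{Oi} takes from Mieda \cite{Mie}, comes out of the same integral.

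Several ingredients of our argument have precedents.
Oi already uses special elements of the two cosets considered here, in order to find the sign $\xi$ at the last step of his proof.
Our Lemmas \ref{lem:Whittaker} and \ref{lem:D} and the description of norms by eigenvalues are also in \cite{Oi}; we include proofs.
Descent by the topological Jordan decomposition goes back to Kazhdan \cite{Kaz}.
Ballmann--Weissauer--Weselmann \cite{BWW} apply it, together with the squaring map, to the fundamental lemma for the present pair of groups.
Ganapathy--Varma \cite{GV} and Oi \cite{OiDepth} combine descent with the character relation to study depth for large $p$.
They descend at the pinned involution of $\GL_{2n}$, whose centralizer $\Sp_{2n}$ still has to be compared with $\SO_{2n+1}$.
At the involutions used here the two connected centralizers coincide, so no such comparison arises.

The paper is organized as follows.
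Section \ref{sec:ssc} defines the representations.
Section \ref{sec:char} writes the two traces as integrals over centralizers.
Section \ref{sec:norm} identifies these centralizers and finds the norms of their elements.
Section \ref{sec:main} recalls Arthur's theorem and proves Theorem \ref{thm:intro}.

\setcounter{tocdepth}{2}
\tableofcontents

\medbreak
\noindent{\bfseries Notation.}\quad
Throughout, $p$ is odd and $F$ is a finite extension of $\Q_p$, with ring of integers $\mcO$, maximal ideal $\mfp=\varpi\mcO$ and residue field $k$.
A bar over an element of $\mcO$ denotes its class in $k$.
We choose an additive character $\psi$ of $F$ which is trivial on $\mfp$ but not on $\mcO$, and also view it as a character of $k$.
Compact groups carry the Haar measure of total mass one.

Let $1_N$ be the identity matrix of size $N$, and $J_N$ the antidiagonal matrix with $(i,N+1-i)$-entry $(-1)^{i-1}$.
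Let $I_N^+\subseteq\GL_N(\mcO)$ be the pro-$p$ group of matrices which are upper triangular unipotent modulo $\mfp$.
Every eigenvalue $\mu\in\ol F$ of such a matrix satisfies $|\mu-1|<1$; we write this as $\mu\equiv1$.
Finally, we put
\[
\mathbf G:=\GL_{2n},\qquad
\mathbf H:=\SO_{2n+1}=\{h\in\SL_{2n+1}\mid{}^thJ_{2n+1}h=J_{2n+1}\},
\]
$G:=\mathbf G(F)$ and $H:=\mathbf H(F)$.

\section{Simple supercuspidal representations}\label{sec:ssc}
We use the parametrizations of \cite[Sections 2.3 and 2.4]{Oi}.

\subsection{Parametrization: the case of $\GL_{2n}(F)$}
Let $Z$ be the center of $G$ and $I^+:=I_{2n}^+$.
Fix $a\in\mcO^\times$.
We define homomorphisms $c_i\colon I^+\to k$, indexed by $i\in\Z/2n\Z$, by
\[
c_0(g):=\ol{a\varpi^{-1}g_{2n,1}},\qquad c_i(g):=\ol{g_{i,i+1}}\quad(1\leq i\leq2n-1),
\]
and put
\[
\psi_a(g):=\psi\Bigl(\sum_ic_i(g)\Bigr),\qquad
\varphi:=\begin{pmatrix}0&1_{2n-1}\\ \varpi a^{-1}&0\end{pmatrix}.
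\]
Let $\theta$ be the involution $g\mapsto J_{2n}\,{}^tg^{-1}J_{2n}^{-1}$ of $\mathbf G$.
In coordinates, $\theta(g)_{ij}=(-1)^{i+j}(g^{-1})_{2n+1-j,\,2n+1-i}$.
Both $\Int(\varphi)$ and $\theta$ preserve $I^+$, and
\begin{equation}\label{eq:c}
c_i(\varphi g\varphi^{-1})=c_{i+1}(g),\qquad c_i\bigl(\theta(g)\bigr)=c_{-i}(g).
\end{equation}
In particular both fix $\psi_a$.

Let $K:=ZI^+\langle\varphi\rangle$.
The quotient $K/ZI^+$ is cyclic of order $2n$, and $\varphi^{2n}\in Z$.
For $\zeta\in\C$ with $\zeta^{2n}=1$, let $\chi_{a,\zeta}$ be the character of $K$ which is trivial on $Z$, equals $\psi_a$ on $I^+$, and sends $\varphi$ to $\zeta$.
We put
\[
\pi_{a,\zeta}:=\cInd_K^G\chi_{a,\zeta}.
\]
Changing $a$ within its class modulo $\mfp$ multiplies $\varphi$ by a diagonal element of $I^+$, on which $\psi_a$ is trivial.
Thus $K$, $\chi_{a,\zeta}$ and $\pi_{a,\zeta}$ depend on $a$ only through $\ol a\in k^\times$.

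Multiplying out, we find that
\begin{equation}\label{eq:S}
S:=(\varphi J_{2n})^{-1}=\begin{pmatrix}-J_{2n-1}&0\\0&a\varpi^{-1}\end{pmatrix}
\end{equation}
is a \emph{symmetric} matrix.
Since ${}^tJ_{2n}=-J_{2n}$, this gives
\begin{equation}\label{eq:phi}
\varphi\,\theta(\varphi)=-(\varphi J_{2n})\,{}^t(\varphi J_{2n})^{-1}=-1.
\end{equation}
Hence $\theta$ preserves $K$, and it fixes $\chi_{a,\zeta}$ when $\zeta=\pm1$.

\subsection{Parametrization: the case of $\SO_{2n+1}(F)$}
Let $I_H^+:=H\cap I_{2n+1}^+$; this is the pro-unipotent radical of the standard Iwahori subgroup of $H$.
Fix $b\in k^\times$, identified with its Teichm\"uller lift, and put $t:=\varpi b^{-1}$.
We define a character of $I_H^+$ and an element of $H$ by
\[
\psi'_b(y):=\psi\bigl(y_{12}+\cdots+y_{n,n+1}+t^{-1}y_{2n,1}\bigr),\qquad
\varphi':=-\begin{pmatrix}&&t^{-1}\\&1_{2n-1}&\\t&&\end{pmatrix}.
\]
The element $\varphi'$ has order two, normalizes $I_H^+$, and fixes $\psi'_b$.
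For $\xi\in\{\pm1\}$, we extend $\psi'_b$ to a character $\chi'_{b,\xi}$ of $I_H^+\langle\varphi'\rangle$ by $\chi'_{b,\xi}(\varphi')=\xi$, and put
\[
\pi'_{b,\xi}:=\cInd_{I_H^+\langle\varphi'\rangle}^H\chi'_{b,\xi}.
\]

The basic result on these representations, applied to $\PGL_{2n}$ and $\SO_{2n+1}$, reads as follows.

\begin{prop}[{\cite[Proposition 2.4]{RY}}]\label{prop:ssc}
For fixed $a$, the $2n$ representations $\pi_{a,\zeta}$ are irreducible, supercuspidal and pairwise inequivalent.
For fixed $b$, the same is true of the two representations $\pi'_{b,\xi}$.
\end{prop}

\section{Integrals of characters}\label{sec:char}
\subsection{Descent in pro-$p$ groups}
Let $\pi_H$ be an irreducible smooth representation of $H$.
Let $\pi$ be an irreducible smooth representation of $G$, equipped with an operator $A$ such that $A^2=1$ and $A\pi(g)=\pi(\theta(g))A$.

\begin{thm}[{\cite[Theorem 16.3]{HC}, \cite[Theorem 1]{Clo}}]\label{thm:L1}
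There are locally integrable functions $\Theta_{\pi_H}$ on $H$ and $\Theta_{\pi,\theta}$ on $G$, locally constant on the regular semisimple set and on the $\theta$-regular $\theta$-semisimple set respectively, such that
\[
\tr\pi_H(f')=\int_Hf'(h)\Theta_{\pi_H}(h)\,dh,\qquad
\tr\bigl(\pi(f)A\bigr)=\int_Gf(g)\Theta_{\pi,\theta}(g)\,dg
\]
for all $f'\in C_c^\infty(H)$ and $f\in C_c^\infty(G)$.
\end{thm}

We take these functions to be zero outside the regular sets.
Then they are Borel functions, and $\Theta_{\pi_H}(yhy^{-1})=\Theta_{\pi_H}(h)$ and $\Theta_{\pi,\theta}(yg\theta(y)^{-1})=\Theta_{\pi,\theta}(g)$ hold everywhere.
We shall integrate them with the help of an elementary lemma.

\begin{lem}\label{lem:descent}
Let $P$ be a second countable pro-$p$ group, $\sigma$ a continuous automorphism of $P$ with $\sigma^2=1$, and $P^\sigma$ its group of fixed points.
\begin{enumerate}
\item The map $x\mapsto x^2$ is a measure-preserving homeomorphism of $P$.
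\item Let $\Phi$ be an integrable Borel function on $P$ such that $\Phi(yg\sigma(y)^{-1})=\Phi(g)$ for all $g,y\in P$.
Then $\Phi$ is integrable on $P^\sigma$, and
\[
\int_P\Phi(g)\,dg=\int_{P^\sigma}\Phi(x)\,dx.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For each open normal subgroup $N$, squaring is a bijection of the odd-order group $P/N$.
This gives (1).

For (2), it suffices to show that the map
\[
m\colon P\times P^\sigma\to P,\qquad(y,x)\mapsto yx\sigma(y)^{-1}
\]
pushes the product measure forward to the Haar measure, since $\Phi(m(y,x))=\Phi(x)$.

Suppose first that $P$ is finite.
We work in $P\rtimes\langle s\rangle$, where $s$ has order two and acts by $\sigma$.
Given $g\in P$, write $gs=ur$, where $u$ has odd order, $r$ has $2$-power order, and $ur=ru$.
Such a decomposition exists and is unique.
As $|P|$ is odd, $u$ lies in $P$ and $r$ has order two.
The equation $m(y,x)=g$ says that $gs=(yxy^{-1})(ysy^{-1})$.
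By uniqueness, it is equivalent to
\[
ysy^{-1}=r\quad\text{and}\quad x=y^{-1}uy.
\]
The Sylow $2$-subgroups $\langle s\rangle$ and $\langle r\rangle$ are conjugate, so the first equation has exactly $|P^\sigma|$ solutions $y\in P$.
For each of them, $y^{-1}uy$ commutes with $s$ and hence lies in $P^\sigma$.
Thus all fibers of $m$ have the same size, as required.

In general, let $N$ be a $\sigma$-stable open normal subgroup of $P$.
The homomorphism $P^\sigma\to(P/N)^\sigma$ is surjective.
Indeed, if $z:=g^{-1}\sigma(g)$ lies in $N$, then $\sigma$ inverts $z$ and its unique square root $z^{1/2}\in N$, so $gz^{1/2}\in P^\sigma$.
The finite case now shows that the push-forward measure gives each coset of $N$ the mass $[P:N]^{-1}$.
Such subgroups $N$ form a basis of neighborhoods of $1$, so this measure is the Haar measure.
\end{proof}

\subsection{The case of the twisted $\GL_{2n}(F)$}
Let $U\subseteq G$ be the upper triangular unipotent subgroup, and $\lambda(u):=\psi(u_{12}+\cdots+u_{2n-1,2n})$.
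Both $U$ and $\lambda$ are $\theta$-stable.
Twisted characters of generic representations will always be \emph{Whittaker normalized}: we choose $A$ so that $\Lambda\circ A=\Lambda$ for $\Lambda$ in the line $\Hom_U(\pi,\lambda)$.

Let $\pi=\pi_{a,\zeta}$ with $\zeta\in\{\pm1\}$.
Let $f_0\in\pi$ be the function equal to $\chi_{a,\zeta}$ on $K$ and to zero elsewhere.

\begin{lem}\label{lem:Whittaker}
The representation $\pi$ is $\theta$-stable, hence self-dual, and the Whittaker normalized operator $A$ fixes $f_0$.
\end{lem}

\begin{proof}
Since $\theta$ fixes $\chi_{a,\zeta}$, the formula $Af:=f\circ\theta$ defines an involution of the space of $\pi$ with $A\pi(g)=\pi(\theta(g))A$ and $Af_0=f_0$.
The functional
\[
\Lambda(f):=\int_Uf(u)\lambda(u)^{-1}\,du,
\]
whose integrand has compact support, lies in $\Hom_U(\pi,\lambda)$ and satisfies $\Lambda\circ A=\Lambda$.
It does not vanish on $f_0$, because $\chi_{a,\zeta}=\lambda$ on $U\cap K=U\cap I^+$.
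So $A$ is Whittaker normalized.
\end{proof}

From now on we put
\[
\sigma(g):=\varphi\,\theta(g)\varphi^{-1}=S^{-1}\,{}^tg^{-1}S,\qquad M:=(I^+)^\sigma.
\]
As $S$ is symmetric, $\sigma$ is an involution of $\mathbf G$ whose fixed group is the orthogonal group $\mathrm O(S)$.
Elements of $I^+$ have determinant in $1+\mfp$, so $M$ is a compact open subgroup of $\SO(S)(F)$.

\begin{prop}\label{prop:GL}
We have
\[
\int_M\Theta_{\pi,\theta}(x\varphi)\,\psi_a(x)^{-1}\,dx=\zeta.
\]
\end{prop}

\begin{proof}
Extend $\psi_a$ trivially to $Z$.
Then $\cInd_{ZI^+}^G\psi_a=\bigoplus_{\zeta'}\pi_{a,\zeta'}$, where $\zeta'$ runs over the $2n$-th roots of unity.
By Frobenius reciprocity and Proposition \ref{prop:ssc}, the $\psi_a$-eigenspace of $I^+$ in $\pi$ is therefore the line $\C f_0$.
The projector onto it is $e:=\int_{I^+}\psi_a(g)^{-1}\pi(g)\,dg$.
Since $\pi(\varphi)Af_0=\zeta f_0$, Theorem \ref{thm:L1} gives
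\[
\zeta=\tr\bigl(e\,\pi(\varphi)A\bigr)=\int_{I^+}\Theta_{\pi,\theta}(g\varphi)\,\psi_a(g)^{-1}\,dg.
\]
We have $yg\sigma(y)^{-1}\varphi=y(g\varphi)\theta(y)^{-1}$ and $\psi_a\circ\sigma=\psi_a$.
Hence Lemma \ref{lem:descent} (2) applies to the integrand.
\end{proof}

\subsection{The case of $\SO_{2n+1}(F)$}
Let $M'$ be the centralizer of $\varphi'$ in $I_H^+$.

\begin{prop}\label{prop:SO}
For every irreducible smooth representation $\pi_H$ of $H$, we have
\[
\int_{M'}\Theta_{\pi_H}(y\varphi')\,\psi'_b(y)^{-1}\,dy=
\begin{cases}
\xi&\text{if $\pi_H\cong\pi'_{b,\xi}$ with $\xi\in\{\pm1\}$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:descent} (2) for the involution $\Int(\varphi')$ of $I_H^+$, we may integrate over $I_H^+$ instead of $M'$.
By Theorem \ref{thm:L1}, the result is the trace of $\pi_H(\varphi')$ on the $\psi'_b$-eigenspace of $I_H^+$.
This trace is
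\[
\sum_{\xi=\pm1}\xi\dim\Hom_{I_H^+\langle\varphi'\rangle}(\chi'_{b,\xi},\pi_H)
=\sum_{\xi=\pm1}\xi\dim\Hom_H(\pi'_{b,\xi},\pi_H),
\]
and we conclude by Proposition \ref{prop:ssc}.
\end{proof}

\section{Norm correspondences}\label{sec:norm}
In the rest of the paper we take $a:=2b\in\mcO^\times$, so that $a\varpi^{-1}=2t^{-1}$.

\subsection{Comparison of the two centralizers}
Put
\[
C:=\begin{pmatrix}1&0&t^{-1}\\0&1_{2n-1}&0\\-t&0&1\end{pmatrix},\qquad
\iota(x):=C\begin{pmatrix}1&0\\0&x\end{pmatrix}C^{-1}\quad(x\in\GL_{2n}).
\]
By \eqref{eq:S} and our choice of $a$, we have
\begin{equation}\label{eq:C}
{}^tCJ_{2n+1}C=\diag(-2t,\,-J_{2n-1},\,2t^{-1})=\diag(-2t,\,S).
\end{equation}
Hence $\iota$ embeds $\SO(S)$ into $\mathbf H$.
Explicitly, if $x$ is written in blocks of sizes $2n-1$ and $1$, then
\begin{equation}\label{eq:iota}
\iota\begin{pmatrix}X&v\\w&z\end{pmatrix}=
\begin{pmatrix}
(z+1)/2&w/t&(z-1)/(2t)\\
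tv/2&X&v/2\\
t(z-1)/2&w&(z+1)/2
\end{pmatrix}.
\end{equation}
In particular $\iota(-1)=\varphi'$.

\begin{prop}\label{prop:match}
The map $\mathfrak N(x):=\iota(x^2)$ is a measure-preserving homeomorphism from $M$ onto $M'$, and $\psi'_b(\mathfrak N(x))=\psi_a(x)$ for all $x\in M$.
\end{prop}

\begin{proof}
By \eqref{eq:iota}, the conditions $x\in I^+$ and $\iota(x)\in I_{2n+1}^+$ are equivalent: each says that $X\in I_{2n-1}^+$, that $v$ has entries in $\mcO$, and that $w$ and $z-1$ have entries in $\mfp$.
Thus $\iota(M)\subseteq M'$.
Conversely, let $y\in M'$.
Since $y$ commutes with $\iota(-1)$, \eqref{eq:C} shows that $C^{-1}yC=\diag(\epsilon,x)$ with $\epsilon=\pm1$ and $x\in\mathrm O(S)(F)$.
As $\epsilon\equiv1$, we get $\epsilon=1$.
So $y=\iota(x)$, and $x\in M$.
Therefore $\iota\colon M\to M'$ is an isomorphism of compact groups, and the first assertion follows from Lemma \ref{lem:descent} (1).

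Let $x\in M$ and write $c_i=c_i(x)$.
By \eqref{eq:c}, the equation $\sigma(x)=x$ implies $c_i=c_{-1-i}$.
Hence $\psi_a(x)=\psi(c_0+\cdots+c_{n-1})^2$.
On the other hand, reading off the entries of \eqref{eq:iota}, we get
\[
\psi'_b\bigl(\iota(x)\bigr)=\psi\Bigl(\frac{c_0}2+\sum_{i=1}^{n-1}c_i+\frac{c_{-1}}2\Bigr)=\psi(c_0+\cdots+c_{n-1}).
\]
Taking the square gives the second assertion.
\end{proof}

\subsection{Norms of elements of $M\varphi$}
The group $\mathbf H$ and the split group $\SO_{2n}$ are twisted endoscopic groups of $(\mathbf G,\theta)$.
We recall their norm correspondences (\cite[Section 3.3]{KS}, \cite[1.9]{Wal}).
An element $g\in G$ is \emph{strongly $\theta$-regular} if the automorphism $\Int(g)\circ\theta$ is semisimple and its fixed group is abelian.
Such an element is $\theta$-conjugate over $\ol F$ to some $\diag(t_1,\ldots,t_{2n})$.
Its \emph{norms} in either group are the $F$-points which, for some such choice, are conjugate over $\ol F$ to the element of the diagonal torus with coordinates $t_i/t_{2n+1-i}$ $(1\leq i\leq n)$.

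The $2n$ numbers $t_i/t_{2n+1-i}$ $(1\leq i\leq2n)$ are the eigenvalues of $g\theta(g)$, and semisimple classes in $\mathbf H(\ol F)$ are determined by their eigenvalues.
Therefore:
\begin{itemize}
\item a strongly regular $h\in H$ is a norm of $g$ if and only if its eigenvalues are those of $g\theta(g)$ together with $1$; in particular, such norms form at most one stable conjugacy class;
\item a norm of $g$ in the split $\SO_{2n}(F)$ has the same eigenvalues as $g\theta(g)$.
\end{itemize}

Let $M^{\reg}$ be the set of $x\in M$ with $2n$ distinct eigenvalues.
Its complement in $M$ lies in a proper closed subvariety of the connected group $\SO(S)$, and so has measure zero.
The eigenvalues of $x\in M^{\reg}$ have the form $\mu_1^{\pm1},\ldots,\mu_n^{\pm1}$, so none of them is $\pm1$.
As they are all $\equiv1$ and $p$ is odd, their squares are distinct; that is, $x^2\in M^{\reg}$.

\begin{prop}\label{prop:norm}
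Let $x\in M^{\reg}$.
\begin{enumerate}
\item The element $x\varphi$ is strongly $\theta$-regular, and $\mathfrak N(x)\varphi'\in H$ is a strongly regular norm of it.
\item The element $x\varphi$ has no norm in the split $\SO_{2n}(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g:=x\varphi$.
By \eqref{eq:phi} and $\varphi'=\iota(-1)$, we have
\[
g\theta(g)=x\,\sigma(x)\,\varphi\,\theta(\varphi)=-x^2,\qquad\mathfrak N(x)\varphi'=\iota(-x^2).
\]
The square of $\Int(g)\circ\theta$ is thus $\Int(x^2)$, which is semisimple and whose fixed group is a torus.
So $g$ is strongly $\theta$-regular.
The eigenvalues of $\iota(-x^2)$ are those of $-x^2$ together with $1$.
They are distinct, so the centralizer of $\iota(-x^2)$ in $\mathbf H$ is a maximal torus.
This proves (1).

For (2), we use the classical fact that the eigenvalues of a generic isometry determine the discriminant of the form.
Let $Q\in\GL_{2n}(F)$ be symmetric, and let $h\in\SO(Q)(F)$ have no eigenvalue $\pm1$.
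Then $Q(h-h^{-1})$ is invertible and alternating, so
\[
\det Q\cdot\det(h-h^{-1})\in F^{\times2}.
\]
The same holds for the pair $(S,-x^2)$.
If $h$ has the same eigenvalues as $-x^2$, it follows that $\det Q\cdot\det S$ is a square.
But $\det S$ has valuation $-1$ by \eqref{eq:S}, whereas the split form has $\det Q=\pm1$.
\end{proof}

\subsection{Transfer factors}
Let $\Delta$ be the transfer factor for $\mathbf H$ and $(\mathbf G,\theta)$, normalized by the Whittaker datum $(U,\lambda)$, with the term $\Delta_{\mathrm{IV}}$ omitted.
For an endoscopic group $\SO_{d^+}\times\SO_{d^-}$ with $d^-$ even, Waldspurger's formula \cite[1.10, Proposition]{Wal} expresses this factor as a product of signs coming from $\SO_{d^-}$.
Here $d^-=0$, and no $\varepsilon$-factor intervenes because $\mathbf G$ and $\mathbf H$ are split.
So the formula states that
\begin{equation}\label{eq:Delta}
\Delta(h,g)=1\quad\text{whenever $h\in H$ is a norm of $g$.}
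\end{equation}

It remains to compare the Weyl discriminants.
For a semisimple linear operator $\tau$, put $D(\tau):=\prod_\mu|\mu-1|^{1/2}$, where $\mu$ runs, with multiplicity, over the eigenvalues of $\tau$ other than $1$.
Then
\[
D_{\mathbf H}(h):=D\bigl(\Ad(h)\bigr),\qquad D_{\mathbf G,\theta}(g):=D\bigl(\Ad(g)\circ d\theta\bigr).
\]
(In \cite{KS} one leaves out a Cartan subalgebra, on which the eigenvalues are $\pm1$. This makes no difference, as $|2|=1$.)

\begin{lem}\label{lem:D}
For $x\in M^{\reg}$, we have $D_{\mathbf G,\theta}(x\varphi)=D_{\mathbf H}(\mathfrak N(x)\varphi')$.
\end{lem}

\begin{proof}
The two operators are $\Ad(x)\circ d\sigma$ and $\Ad(\iota(x^2))\circ\Ad(\varphi')$.
In each of them the factors commute, the first factor has all its eigenvalues $\equiv1$, and the second is an involution.
As $p$ is odd, the $(-1)$-eigenspace of the involution contributes $1$ to $D$.
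The $(+1)$-eigenspace is the Lie algebra of $\SO(S)$ in the first case, and its image under $d\iota$ in the second.
So the two sides are
\[
\prod_\alpha|\alpha(x)-1|^{1/2}\quad\text{and}\quad\prod_\alpha|\alpha(x)^2-1|^{1/2},
\]
where $\alpha$ runs over the roots of the maximal torus of $\SO(S)$ containing $x$.
They agree since $|\alpha(x)+1|=1$.
\end{proof}

\section{Main theorem}\label{sec:main}
\subsection{Endoscopic character relation}
For an $L$-parameter $\phi_H$ of $H$, let $\mathcal S_{\phi_H}$ be the component group of the quotient by $\{\pm1\}$ of its centralizer in $\Sp_{2n}(\C)$.
We need the following part of Arthur's classification.

\begin{thm}[{\cite[Theorems 1.5.1 and 2.2.1]{Art}}]\label{thm:Arthur}
The irreducible tempered representations of $H$ are partitioned into $L$-packets $\Pi_{\phi_H}$, indexed by the tempered $L$-parameters $\phi_H$.
The packet $\Pi_{\phi_H}$ has $|\mathcal S_{\phi_H}|$ elements, and the sum of their characters is stable.

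Moreover, let $\pi$ be a self-dual irreducible tempered representation of $G$ with $L$-parameter $\phi$, and let $g\in G$ be strongly $\theta$-regular.
\begin{enumerate}
\item If $\phi$ factors through an $L$-parameter $\phi_H$ of $H$, then
\[
D_{\mathbf G,\theta}(g)\,\Theta_{\pi,\theta}(g)=\sum_h\Delta(h,g)\,D_{\mathbf H}(h)\sum_{\pi_H\in\Pi_{\phi_H}}\Theta_{\pi_H}(h),
\]
where $h$ runs over the norms of $g$ in $H$ up to stable conjugacy.
\item If $n\geq2$ and $\phi$ factors through $\SO_{2n}(\C)$, then $\Theta_{\pi,\theta}(g)$ is likewise a sum over the norms of $g$ in the split $\SO_{2n}(F)$.
In particular, it vanishes if there is no such norm.
\end{enumerate}
\end{thm}

Arthur writes (1) and (2) as identities of distributions.
The above is their usual pointwise form, given by the Weyl integration formula (cf.\ \cite[Section 5]{Li}).

\subsection{The $L$-parameter of $\pi_{2b,\xi}$}
Let $\xi\in\{\pm1\}$, $\pi:=\pi_{2b,\xi}$, and let $\phi$ be the $L$-parameter of $\pi$.
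The representation $\pi$ is supercuspidal and self-dual, and its central character is trivial; in particular it is tempered.
By \cite{HT,Hen}, $\phi$ is then an irreducible self-dual representation of $W_F$ with trivial determinant.
The next proposition is due to Mieda \cite{Mie}, with a different proof.

\begin{prop}\label{prop:parity}
The representation $\phi$ is symplectic, that is, it factors through an $L$-parameter $\phi_H$ of $H$.
\end{prop}

\begin{proof}
Otherwise $\phi$ is orthogonal, and factors through $\SO_{2n}(\C)$ since $\det\phi=1$.
As $\phi$ is irreducible and $\SO_2(\C)$ is abelian, we have $n\geq2$.
By Theorem \ref{thm:Arthur} (2) and Proposition \ref{prop:norm} (2), $\Theta_{\pi,\theta}(x\varphi)=0$ for all $x\in M^{\reg}$.
This is impossible, since the integral in Proposition \ref{prop:GL} is nonzero.
\end{proof}

By Schur's lemma, the centralizer of $\phi_H$ in $\Sp_{2n}(\C)$ is $\{\pm1\}$.
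Hence $\Pi_{\phi_H}$ consists of a single representation, which we call $\pi_H$.

\begin{cor}\label{cor:ECR}
For all $x\in M^{\reg}$, we have
\[
\Theta_{\pi,\theta}(x\varphi)=\Theta_{\pi_H}\bigl(\mathfrak N(x)\varphi'\bigr).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:Arthur} (1) to $g=x\varphi$.
By Proposition \ref{prop:norm} (1), the only term is $h=\mathfrak N(x)\varphi'$.
The transfer factor is $1$ by \eqref{eq:Delta}, and the discriminants cancel by Lemma \ref{lem:D}.
\end{proof}

\subsection{Main theorem}
\begin{thm}\label{thm:main}
For every $(b,\xi)\in k^\times\times\{\pm1\}$, the set $\{\pi'_{b,\xi}\}$ is an $L$-packet of $\SO_{2n+1}(F)$, the character of $\pi'_{b,\xi}$ is stable, and the lifting of this packet to $\GL_{2n}(F)$ is $\pi_{2b,\xi}$.
\end{thm}

\begin{proof}
The $L$-packet $\{\pi_H\}$ lifts to $\pi=\pi_{2b,\xi}$ by construction, and its character is stable by Theorem \ref{thm:Arthur}.
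Using Proposition \ref{prop:match}, Corollary \ref{cor:ECR} and Proposition \ref{prop:GL} in turn, we obtain
\begin{align*}
\int_{M'}\Theta_{\pi_H}(y\varphi')\,\psi'_b(y)^{-1}\,dy
&=\int_M\Theta_{\pi_H}\bigl(\mathfrak N(x)\varphi'\bigr)\,\psi_{2b}(x)^{-1}\,dx\\
&=\int_M\Theta_{\pi,\theta}(x\varphi)\,\psi_{2b}(x)^{-1}\,dx\\
&=\xi.
\end{align*}
By Proposition \ref{prop:SO}, this forces $\pi_H\cong\pi'_{b,\xi}$.
\end{proof}

\end{document}
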